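\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\OS}{{\mathrm{OS}}}
\newcommand{\size}[1]{{\langle {#1} \rangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{proposition*}{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[A short proof of the structure theorem for overshears]
{Overshears on Danielewski surfaces -- a short proof of the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We deduce from Liouville's theorem that the overshear group of a Danielewski
surface $xy = p(z)$ is the free product of its two subgroups of overshears.
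Andrist, Kutzschebauch and Lind obtained this for $\deg p \geq 4$ by means of
Nevanlinna theory. The proof given here works for $\deg p \geq 3$, which is the
optimal range.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In this paper we give an elementary proof of the structure theorem of Andrist,
Kutzschebauch and Lind \cite{AKL} for the overshear group of a Danielewski surface.

\begin{definition}
Let $p \in \CC[z]$ have degree $n \geq 1$ and no multiple zero. The
\emph{Danielewski surface} of $p$ is
\[
D_p := \left\{ (x,y,z) \in \CC^3 \,:\, xy = p(z) \right\}.
\]
\end{definition}

This hypersurface is smooth. Each of the open sets $\{x \neq 0\}$ and
$\{y \neq 0\}$ is a copy of $\CC^* \times \CC$ whose complement consists of $n$
lines. Hence both are dense, and $D_p$ is connected. We regard $x,y,z$ as functions
on $D_p$, and we put $I(x,y,z) := (y,x,z)$.

\begin{definition}
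For entire functions $f$ and $g$ let $O_{f,g}(x,y,z) := (x,y',z')$, where
\[
z' = z e^{x f(x)} + x g(x), \qquad y' = y + \frac{p(z') - p(z)}{x}.
\]
Let $O_1$ be the set of all maps $O_{f,g}$ and let $O_2 := I O_1 I$. The elements of
$O_1 \cup O_2$ are the \emph{overshears} of $D_p$.
\end{definition}

The function $y'$ is holomorphic because $x$ divides $z'-z$, and it satisfies
$xy' = p(z')$. We have $O_{0,0} = \id$ and
$O_{f,g} \circ O_{\tilde f, \tilde g} = O_{f + \tilde f,\, g + \tilde g e^{xf}}$.
So $O_1$ and $O_2$ are groups of holomorphic automorphisms of $D_p$, preserving $x$
and $y$ respectively. Together they generate the \emph{overshear group} $\OS(D_p)$.
It was introduced by Kutzschebauch and Lind \cite{KL1}, who proved its density in the
identity component of the holomorphic automorphism group, in analogy with the theorem
of Anders\'en and Lempert \cite{AL} for affine space. We prove:

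\begin{theorem*}[\ref{StructureTheorem}]
If $\deg p \geq 3$, then $O_1 \cap O_2 = \{\id\}$ and $\OS(D_p)$ is the free product
$O_1 * O_2$.
\end{theorem*}

For $\deg p \geq 4$ this is \cite[Theorem 5.1]{AKL}. The product is called amalgamated
there, which means the same since the intersection is trivial. The case $\deg p = 3$
is left open in \cite{AKL}, and in lower degrees the statement fails. The algebraic
counterpart is due to Makar-Limanov \cite{ML}, see also \cite{KLeu}. For $\CC^2$ the
corresponding results are those of Jung \cite{Jung} and van der Kulk \cite{vdK} on
polynomial automorphisms and of Ahern and Rudin \cite{AR} on overshears. An application
of the structure theorem to Lie group actions is given in \cite{KL2}.

The proof in \cite{AKL}, modelled on \cite{AR}, shows that the coordinates grow faster
with each letter of a reduced word. The difficulty is that the two terms of
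$z e^{x f(x)} + x g(x)$ might cancel. It is overcome there by estimating Jacobians,
which requires Nevanlinna theory on $D_p$, bounds for the characteristic function of a
derivative, and a separate treatment of polynomial and transcendental $f, g$.

We use instead the holomorphic function $h = (z'-z)/x$, and we only need to bound it
from above, so that cancellation does no harm. Write
\[
\size{u} := \max\{1, |u|\}, \qquad u \in \CC.
\]

\begin{proposition*}[\ref{MainEstimate}]
If $n = \deg p \geq 3$, then for each $O_{f,g}$ there is a constant $C$ such that
$|h|^n \leq C \size{y} \size{y'} / \size{x}^2$ on all of $D_p$.
\end{proposition*}

Along a reduced word these bounds telescope. If the word is the identity, Liouville's
theorem then forces the product of the functions $h$ to vanish, so one of the letters
is trivial.

From \cite{AKL} and \cite{AR} we keep the idea of following the successive coordinates
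of a word, and from \cite{AKL} the use of $xy = p(z)$ to bound $z$. Proving an identity
by showing that an auxiliary quotient is too small to be non-zero is an old device,
compare the proofs of Steinmetz's theorem on functional equations \cite{St, GO}. For
cycles of H\'enon maps of $\CC^2$, Boc Thaler \cite{BT} uses Liouville's theorem in the
polynomial case and Nevanlinna theory in the transcendental case. No result of the
papers cited here is used in our proofs.

The estimate is proved in Section \ref{Displacement} and the theorem in Section
\ref{Application}. There we also recover and extend the example from \cite{AKL} of an
automorphism outside $\OS(D_p)$, see Corollary \ref{proper}.

\section{The Displacement Function of an Overshear}\label{Displacement}

\begin{definition}
The \emph{displacement function} of $F = O_{f,g} \in O_1$ is
\[
h_F := \frac{z \circ F - z}{x} = z \cdot \frac{e^{x f(x)} - 1}{x} + g(x).
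\]
Symmetrically, for $F \in O_2$ we put $h_F := (z \circ F - z)/y = h_{IFI} \circ I$.
\end{definition}

Since $(e^{x f(x)} - 1)/x$ is an entire function of $x$, the function $h_F$ is
holomorphic on $D_p$. Moreover
\begin{equation}\label{nonzero}
h_F \equiv 0 \quad \Longrightarrow \quad F = \id .
\end{equation}
Indeed, if say $F \in O_1$ and $h_F \equiv 0$, then $F$ preserves $x$ and $z$, and so it
fixes every point of the dense set $\{x \neq 0\}$.

\begin{proposition}\label{MainEstimate}
Let $n = \deg p \geq 3$. For each $F \in O_1$ there is a constant $C$ such that
\[
|h_F|^n \leq C \, \frac{\size{y} \, \size{y \circ F}}{\size{x}^2}
\qquad \text{on } D_p .
\]
For $F \in O_2$ the same holds with $x$ and $y$ interchanged.
\end{proposition}

\begin{proof}
By symmetry we may take $F = O_{f,g}$. Write $F(x,y,z) = (x,y',z')$ and
$M := \max\{\size{z}, \size{z'}\}$. Choose $A$ such that
$\size{t}^n \leq A \size{p(t)}$ for all $t \in \CC$. As $p(z) = xy$ and $p(z') = xy'$,
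we get
\begin{equation}\label{boundM}
M^n \leq A \, \size{x} \size{y} \size{y'} .
\end{equation}
Let $B \geq 2$ be an upper bound for $|(e^{x f(x)} - 1)/x| + |g(x)|$ on the disc
$|x| \leq 1$. For $|x| \leq 1$ we have $|h_F| \leq BM$, and for $|x| \geq 1$ we have
$|x h_F| = |z' - z| \leq 2M$. In both cases
\begin{equation}\label{boundh}
\size{x} \, |h_F| \leq B M .
\end{equation}
Together \eqref{boundM} and \eqref{boundh} give
$|h_F|^n \leq A B^n \size{y} \size{y'} / \size{x}^{n-1}$. Finally
$\size{x}^{n-1} \geq \size{x}^2$, because $n \geq 3$.
\end{proof}

\section{Application to the Overshear Group}\label{Application}

By a \emph{reduced word} we mean a composition $F_N \circ \dots \circ F_1$ with
$N \geq 1$ whose letters $F_k$ are taken alternately from $O_1 \setminus \{\id\}$ and
$O_2 \setminus \{\id\}$, starting with either set.

\begin{theorem}\label{StructureTheorem}
If $\deg p \geq 3$, then $O_1 \cap O_2 = \{\id\}$ and $\OS(D_p)$ is the free product
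$O_1 * O_2$.
\end{theorem}

\begin{proof}
Both assertions follow if no reduced word is the identity. Suppose that
$F_N \circ \dots \circ F_1 = \id$ is a reduced word. Conjugating by $I$ if necessary, we
may assume that $F_k \in O_1$ for odd $k$ and $F_k \in O_2$ for even $k$. Put
$W_0 := \id$ and $W_k := F_k \circ \dots \circ F_1$, and let $m$ be the odd one of the
numbers $N-1$ and $N$. Then
\begin{equation}\label{closing}
y \circ W_m = y ,
\end{equation}
since $W_N = \id$ and, when $N$ is even, $F_N$ preserves $y$.

The letters preserve the first and the second coordinate in turn. We can therefore write
\[
W_0 = (u_1, u_0, *), \quad W_1 = (u_1, u_2, *), \quad W_2 = (u_3, u_2, *), \quad
\dots, \quad W_m = (u_m, u_{m+1}, *)
\]
with holomorphic functions $u_k$ on $D_p$: the letter $F_k$ keeps $u_k$ and replaces
$u_{k-1}$ by $u_{k+1}$. Here $u_0 = y$ and $u_1 = x$, and $u_{m+1} = y$ by
\eqref{closing}.

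Let $h_k := h_{F_k} \circ W_{k-1}$. Proposition \ref{MainEstimate} for $F_k$, composed
with $W_{k-1}$, reads
\[
|h_k|^n \leq C_k \, \frac{\size{u_{k-1}} \size{u_{k+1}}}{\size{u_k}^2},
\qquad k = 1, \dots, m .
\]
We multiply these inequalities. With $C := C_1 \cdots C_m$, the holomorphic function
$H := h_1 \cdots h_m$ satisfies
\begin{equation}\label{telescope}
|H|^n \leq C \, \frac{\size{u_0} \size{u_{m+1}}}{\size{u_1} \size{u_m}}
\leq C \, \frac{\size{y}^2}{\size{x}} \qquad \text{on } D_p .
\end{equation}

Fix $c \in \CC^*$. By \eqref{telescope} the entire function
$t \mapsto H(p(t)/c, c, t)$ tends to $0$ as $t \to \infty$, so it vanishes identically by
Liouville's theorem. Thus $H = 0$ on the open set $\{y \neq 0\}$. Since $D_p$ is a
connected manifold, the identity theorem shows that $h_k \equiv 0$ for some $k$. As
$W_{k-1}$ is surjective, $h_{F_k} \equiv 0$. Now \eqref{nonzero} gives $F_k = \id$, a
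contradiction.
\end{proof}

For $\deg p \geq 4$ and $\varphi(z) = e^z$ the following statement is in \cite{AKL},
where it is also derived from Nevanlinna theory. Further examples of this form are
given in \cite[Section 4]{KL2}. All of them follow from the uniqueness of reduced words.

\begin{corollary}\label{proper}
Let $\deg p \geq 3$, and let $\varphi \not\equiv 1$ be an entire function without zeros.
Then the automorphism $\Phi(x,y,z) = (x \varphi(z), y/\varphi(z), z)$ of $D_p$ does not
belong to $\OS(D_p)$.
\end{corollary}

\begin{proof}
The maps $T_\lambda(x,y,z) := (\lambda x, y/\lambda, z)$, $\lambda \in \CC^*$, commute
with $\Phi$. They normalize both $O_1$ and $O_2$, because
$I T_\lambda I = T_{1/\lambda}$ and
\[
T_\lambda^{-1} \circ O_{f,g} \circ T_\lambda = O_{f_\lambda, g_\lambda}, \qquad
f_\lambda(x) = \lambda f(\lambda x), \quad g_\lambda(x) = \lambda g(\lambda x).
\]
Suppose that $\Phi \in \OS(D_p)$. Since $\Phi \neq \id$, it is given by a reduced word,
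which is unique by Theorem \ref{StructureTheorem}. Hence each letter of this word
commutes with every $T_\lambda$. Conjugating a letter by $I$ if necessary, we find
$O_{f,g} \neq \id$ with $O_{f,g} = O_{f_\lambda, g_\lambda}$ for all
$\lambda \in \CC^*$. Letting $\lambda \to 0$ gives $O_{f,g} = O_{0,0} = \id$, a
contradiction.
\end{proof}

The hypothesis on the degree in Theorem \ref{StructureTheorem} cannot be weakened.

\begin{example}[Relations for $n \leq 2$]
For $p(z) = z$ the functions $x, y$ identify $D_p$ with $\CC^2$, and the overshears
$O_{0,1}$ and $I O_{0,1} I$ become commuting translations. For $p(z) = z^2 - 1$ we recall
the example of \cite{AKL}. The map $I \circ O_{0,i}$ is the restriction of the linear map
\[
(x,y,z) \mapsto (y - x + 2iz, \; x, \; z + ix),
\]
whose characteristic polynomial is $t^3 + 1$. Its sixth power is therefore the identity,
which gives the relation $\big( (I O_{0,i} I) \circ O_{0,i} \big)^3 = \id$.
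\end{example}

\begin{thebibliography}{99}

\bibitem{AR} P. Ahern and W. Rudin, \emph{Periodic automorphisms of $\CC^n$},
Indiana Univ. Math. J. \textbf{44} (1995), 287--303.

\bibitem{AL} E. Anders\'en and L. Lempert, \emph{On the group of holomorphic
automorphisms of $\CC^n$}, Invent. Math. \textbf{110} (1992), 371--388.

\bibitem{AKL} R. B. Andrist, F. Kutzschebauch and A. Lind, \emph{Holomorphic
automorphisms of Danielewski surfaces II -- structure of the overshear group},
arXiv:1106.4580.

\bibitem{BT} L. Boc Thaler, \emph{On the rank-one limit sets for maps in the
constant-Jacobian shear group of $\CC^2$}, arXiv:2610.17335.

\bibitem{GO} F. Gross and C. F. Osgood, \emph{A simple proof of a theorem of Steinmetz},
J. Math. Anal. Appl. \textbf{143} (1989), 290--294.

\bibitem{Jung} H. W. E. Jung, \emph{\"Uber ganze birationale Transformationen der Ebene},
J. Reine Angew. Math. \textbf{184} (1942), 161--174.

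\bibitem{vdK} W. van der Kulk, \emph{On polynomial rings in two variables},
Nieuw Arch. Wisk. (3) \textbf{1} (1953), 33--41.

\bibitem{KLeu} F. Kutzschebauch and M. Leuenberger, \emph{The Lie algebra generated by
locally nilpotent derivations on a Danielewski surface},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{15} (2016), 183--207.

\bibitem{KL1} F. Kutzschebauch and A. Lind, \emph{Holomorphic automorphisms of
Danielewski surfaces I -- density of the group of overshears},
Proc. Amer. Math. Soc. \textbf{139} (2011), 3915--3927.

\bibitem{KL2} F. Kutzschebauch and A. Lind, \emph{Holomorphic Lie group actions on
Danielewski surfaces}, arXiv:2201.13038.

\bibitem{ML} L. Makar-Limanov, \emph{On groups of automorphisms of a class of surfaces},
Israel J. Math. \textbf{69} (1990), 250--256.

\bibitem{St} N. Steinmetz, \emph{\"Uber die faktorisierbaren L\"osungen gew\"ohnlicher
Differentialgleichungen}, Math. Z. \textbf{170} (1980), 169--180.

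\end{thebibliography}
\end{document}
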